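\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\nr}{\nabla_{\!\rho}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
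\DeclareMathOperator{\spt}{spt}

\title{Gradient estimates below and above the natural exponent for\\ quasilinear parabolic systems with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study systems of $p$-Laplace type with measurable coefficients in which the time derivative is replaced by $\partial_t(bu+k*u)$, where $b\ge0$ and $k$ is an arbitrary nonnegative, nonincreasing, integrable kernel. For every $1<p<\infty$ and every bounded open set that admits the $p$-Hardy inequality, we prove a global $L^q$ estimate for the gradient for all $q$ in a two-sided neighbourhood of $p$. Neither the neighbourhood nor the constant depends on the kernel. In particular, very weak solutions with good data are weak solutions and have higher integrable gradients. For monotone systems and the usual subdiffusion kernels, we also construct solutions for data below the natural exponent.

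The interior version of higher integrability is false for some of these kernels, so the estimate cannot come from a reverse H\"older inequality. We prove it by a truncation argument in which each level is handled by a linear problem whose diffusivity is adapted to that level.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the integrability of the gradient for systems of the form
\begin{equation}\label{main}
\left\{\begin{array}{ll}
\partial_t(bu+k*u)-\dv\cA(x,t,\nabla u)=0&\text{in }\Om_T:=\Om\times(0,T),\\
u=0&\text{on }\partial\Om\times(0,T)\text{ and for }t\le0.
\end{array}\right.
\end{equation}
Here $u$ takes values in $\RR^N$, $b\geq0$, and $(k*u)(t)=\int_0^tk(t-\sigma)u(\sigma)\,d\sigma$. The nonlinearity has $p$-growth and is only measurable in $(x,t)$. It also carries the data, whose size is measured by a function $f$. The model is
\[
\partial_t^\alpha u-\dv\big(a(x,t)|\nabla u|^{p-2}\nabla u\big)=\dv\big(|F|^{p-2}F\big),\qquad \La_0\le a\le\La_1,\qquad f\approx|F|,
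\]
with the Caputo derivative of order $\alpha\in(0,1)$. Tempered, multi-term and distributed order derivatives have the same form. The energy identity controls $\nabla u$ in $L^p$, and we ask what happens for exponents $q\ne p$.

Without memory, this question has a long history. For elliptic problems, the estimate above $p$ goes back to Bojarski \cite{Bo} and Meyers \cite{Me}, and the estimate below $p$ to Iwaniec and Sbordone \cite{IS} and Lewis \cite{Le2}. Parabolic systems with $p=2$ were treated in \cite{GS}. For $p>\frac{2n}{n+2}$ and sufficiently integrable data, Kinnunen and Lewis \cite{KL1,KL2} proved
\[
u\in L^2_{loc},\quad|\nabla u|\in L^{p-\be}_{loc}\qquad\Longrightarrow\qquad|\nabla u|\in L^{p+\be}_{loc}\qquad\text{for small }\be>0.
\]
See \cite{Pa} for higher integrability up to the boundary, \cite{KK} for a recent refinement, and \cite{BDGL} for subcritical $p$. For weak solutions of the scalar Cauchy--Dirichlet problem with $p>\frac{2n}{n+2}$, Adimurthi and Byun \cite{AB} obtained the homogeneous global bound
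\[
\|\nabla u\|_{L^q(\Om_T)}\lesssim\|f\|_{L^q(\Om_T)}\qquad\text{for }p-\be<q\le p.
\]
Existence for data below the natural exponent is a separate matter, because the gradient and the flux are then no longer in duality. It was proved for elliptic systems in \cite{BS}, and for a class of parabolic systems with $p=2$ in \cite{BBS}.

For equations with memory, H\"older continuity in the scalar case with $p=2$ is due to Zacher \cite{Za}. For $p$-growth, boundedness was proved in \cite{VZ} and solvability in the energy class in \cite{LRS}. The $L^q$ theory of \cite{DK} is linear and asks for partially small mean oscillation of the coefficients. Linear problems with rough coefficients can be approached by perturbation in an interpolation scale; see \cite{MS} for recent results of this kind. We are not aware of a published estimate on either side of the natural exponent for problems with memory, measurable coefficients and $p\ne2$, even for the Caputo derivative.

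\emph{Our first result is such an estimate on both sides, for all kernels at once and all $1<p<\infty$:}
\begin{equation}\label{intro1}
|\nabla u|\in L^{p-\be_0}(\Om_T)\qquad\Longrightarrow\qquad\|\nabla u\|_{L^q(\Om_T)}\le C\|f\|_{L^q(\Om_T)}\qquad\text{for }|q-p|\le\be_0 .
\end{equation}
The constants $\be_0$ and $C$ do not depend on $b$, $k$ or $T$. No monotonicity is required of $\cA$, and $\Om$ only has to admit Hardy's inequality.

\emph{Our second result is solvability below the natural exponent.} If $\cA$ is monotone and the memory term has an integrable resolvent kernel, then
\[
f\in L^q(\Om_T),\quad p-\be_0\le q<p\qquad\Longrightarrow\qquad\eqref{main}\text{ has a solution with }|\nabla u|\in L^q(\Om_T).
\]

\emph{Our third result describes what remains true in the interior.} A Caccioppoli inequality holds in $L^q$ for every kernel and all $q$ near $p$. It yields interior higher integrability when the kernel is singular enough. For a kernel with a logarithmic singularity, interior higher integrability fails even for the Laplacian.

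This failure points to the main difficulty. The parabolic Lipschitz truncation of \cite{KL2} is built from cylinders of size $\varrho\times\la^{2-p}\varrho^2$ at the level $\la$. A general kernel has no scaling, and it couples every cylinder with its whole past. We therefore use no cylinders. At the level $\la$, we write the system as a \emph{linear} problem with diffusivity $\la^{p-2}$ and cut off its right-hand side. The factor $\la^{p-2}$ only changes the kernel, and the linear estimates turn out to be uniform over all kernels. The resulting truncation need not be Lipschitz, nor agree with $u$ anywhere, but it gives the level set inequality that is needed.

Several ingredients are taken from earlier work. Integrating a level set inequality against a small power of the level is the method of \cite{Le2,KL2}, which we use in the global form of \cite{AB}. Rewriting an equation through an $L^2$ contraction goes back to \cite{Bo}. The splitting in Lemma \ref{trunc} is of the kind used for the nonlinear commutators of \cite{JRW}; compare also \cite{IS}. The uniform linear bound is a transference argument in the sense of \cite{CW}, and Lemma \ref{hardylevel} is the argument of \cite{KZ}. Young measures were used to identify limits below duality in \cite{DHM}.

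The paper is organized as follows. Section \ref{sec2} contains the assumptions and Section \ref{sec3} the main results. We construct the truncation in Section \ref{sec4} and derive the level set estimates in Section \ref{sec5}. The results are proved in Sections \ref{sec6}--\ref{sec9}.

\section{Preliminaries}\label{sec2}

Throughout, $n,N\ge1$, $1<p<\infty$, $p'=\frac p{p-1}$ and $0<T<\infty$. We write $z=(x,t)$.

\subsection{Assumptions on the memory term}

We assume that $b\ge0$ and that $k\in L^1(0,T)$ is nonnegative and nonincreasing. We extend $k$ by zero to $\RR$ and set
\[
\DD u:=\partial_t(bu+k*u).
\]
We call $\DD$ a \emph{memory operator}. Every positive multiple of a memory operator is again one.

There is a measure $\nu\ge0$ on $(0,T]$ with $k(t)=\nu((t,T])$ for a.e.\ $t\in(0,T)$, and $\int\sigma\,d\nu(\sigma)=\|k\|_{L^1}$. For smooth $v$ we have
\begin{equation}\label{marchaud}
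\DD v(t)=bv'(t)+\int\big(v(t)-v(t-\sigma)\big)\,d\nu(\sigma).
\end{equation}
Hence the Fourier symbol of $\DD$ is
\[
\phi(\tau)=ib\tau+\int(1-e^{-i\tau\sigma})\,d\nu(\sigma),\qquad\operatorname{Re}\phi\ge0.
\]
By the L\'evy--Khintchine theorem \cite[Chapter III]{Be}, there is a nondecreasing process $(Z_\sigma)_{\sigma\ge0}$ with $Z_0=0$ and independent, stationary increments such that
\begin{equation}\label{levy}
\EE\,e^{-i\tau Z_\sigma}=e^{-\sigma\phi(\tau)}.
\end{equation}

In some statements we also assume that
\begin{equation}\label{res}
\text{there is }\ell\in L^1(0,T)\text{ with }b\ell+k*\ell=1\text{ a.e.\ in }(0,T).
\end{equation}
This is the usual hypothesis in the theory of subdiffusion. For the Caputo derivative, $b=0$, $k=t^{-\alpha}/\Gamma(1-\alpha)$ and $\ell=t^{\alpha-1}/\Gamma(\alpha)$. Condition \eqref{res} holds whenever $b>0$, and also whenever $k$ is the restriction of an unbounded completely monotone function; see \cite[Chapters 2 and 5]{GLS}.

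\subsection{Assumptions on the nonlinear structure}

The map $\cA:\Om_T\times\RR^{N\times n}\to\RR^{N\times n}$ is a Carath\'eodory function. There are constants $0<\La_0\le\La_1$ and a measurable $f\ge0$ such that, for a.e.\ $z$ and all $\xi$,
\begin{equation}\label{struct}
\cA(z,\xi):\xi\ge\La_0|\xi|^p-f(z)^p,\qquad|\cA(z,\xi)|\le\La_1|\xi|^{p-1}+f(z)^{p-1}.
\end{equation}
For the existence theorem only, we assume in addition that
\begin{equation}\label{mono}
\big(\cA(z,\xi)-\cA(z,\xi_0)\big):(\xi-\xi_0)\ge0\qquad\text{for a.e.\ }z\text{ and all }\xi,\xi_0 .
\end{equation}

\begin{remark}\label{data}
Suppose that $\cA_0$ satisfies \eqref{struct} with $f=0$, and consider
\[
\DD(v-v_0)-\dv\cA_0(z,\nabla v)=\dv(|F|^{p-2}F)
\]
with initial and lateral datum $v_0=v_0(x)$. Then $u=v-v_0$ solves \eqref{main} with $\cA(z,\xi)=\cA_0(z,\xi+\nabla v_0)+|F|^{p-2}F$. By Young's inequality, \eqref{struct} holds with new constants and $f=C(|F|+|\nabla v_0|)$.
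\end{remark}

\subsection{Structure of \texorpdfstring{$\Om$}{the domain}}

The set $\Om\subset\RR^n$ is bounded and open, and $d(x):=\operatorname{dist}(x,\RR^n\setminus\Om)$. In the global results we assume Hardy's inequality:
\begin{equation}\label{hardy}
\int_\Om\frac{|v|^p}{d^p}\,dx\le c_H\int_\Om|\nabla v|^p\,dx\qquad\text{for all }v\in W^{1,p}_0(\Om).
\end{equation}
It holds if $\RR^n\setminus\Om$ is uniformly $p$-fat \cite{Le1}. This covers Lipschitz domains, domains with an exterior measure density condition and, when $p>n$, all bounded open sets. We will use the standard fact that $v\in W^{1,q}(\Om)$ and $v/d\in L^q(\Om)$ imply $v\in W_0^{1,q}(\Om)$.

\subsection{Maximal function}

We denote by $\cM$ the Hardy--Littlewood maximal operator in the space variable alone, applied to functions extended by zero. It is bounded on $L^q(\RR^n)$ for $q>1$. If $v\in W^{1,1}(\RR^n)$, then for $x,y$ outside a null set,
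\begin{equation}\label{pointwise}
|v(x)-v(y)|\le C|x-y|\big(\cM|\nabla v|(x)+\cM|\nabla v|(y)\big).
\end{equation}

\subsection{Notation}

We fix the exponents
\[
r:=2\max\{p,p'\},\qquad s:=\frac r{r-1},\qquad\de:=p-s\max\{1,p-1\}.
\]
Then $1<s<\min\{p,p'\}$, $\max\{1,p-1\}<p-\de<p$ and $r\min\{1,p-1\}=2p$. Consequently,
\begin{equation}\label{elem}
(y+y^{p-1})^r\le Cy^{p+\de}\quad\text{for }0\le y\le1,\qquad(y+y^{p-1})^s\le Cy^{p-\de}\quad\text{for }y\ge1.
\end{equation}
The numbers $\be,\be_0,\be_1,\be_2$ will always lie in $(0,\min\{1,\de/2\}]$. For $h\ge0$ and $\la>0$, we set
\[
e_\la(h):=\min\{\la^{-\de}h^{p+\de},\la^{\de}h^{p-\de}\}.
\]
Note that $e_\la(h)\le h^p$ and that $e_\la(h)\to0$ as $\la\to\infty$. Finally, $\Sigma:=\RR^n\times(0,T)$, and $U_T:=U\times(0,T)$ for $U\subset\RR^n$.

\subsection{Very weak solutions}

For $u,G\in L^1(\Om_T)$, we write $\DD u=\dv G$ if
\begin{equation}\label{weak}
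\iint_{\Om_T}(bu+k*u)\cdot\partial_t\varphi\,dz=\iint_{\Om_T}G:\nabla\varphi\,dz\qquad\text{for all }\varphi\in C_c^\infty(\Om\times(-\infty,T);\RR^N).
\end{equation}
The test functions need not vanish at $t=0$. Thus \eqref{weak} says that the extensions by zero satisfy the equation in $\Om\times(-\infty,T)$, and it includes the initial condition.

\begin{definition}
Let $a>\max\{1,p-1\}$ and $f\in L^a(\Om_T)$. A function $u\in L^a(0,T;W^{1,a}(\Om;\RR^N))$ is a \emph{very weak solution of class $L^a$ in $\Om_T$} if $\DD u=\dv\cA(\cdot,\nabla u)$. It is a very weak solution \emph{of \eqref{main}} if, in addition, $u(\cdot,t)\in W_0^{1,a}(\Om;\RR^N)$ for a.e.\ $t$. When $a\ge p$, we call $u$ a \emph{weak solution}.
\end{definition}

\section{Main Results}\label{sec3}

We begin with the global estimate.

\begin{theorem}\label{thmA}
Assume \eqref{struct} and \eqref{hardy}. There are $\be_0>0$ and $C$, depending only on $n,N,p,\La_0,\La_1,c_H$, with the following property for every memory operator. If $|q-p|\le\be_0$, $f\in L^q(\Om_T)$, and $u$ is a very weak solution of \eqref{main} of class $L^{p-\be_0}$, then
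\[
\iint_{\Om_T}\Big(|\nabla u|^q+\frac{|u|^q}{d^q}\Big)\,dz\le C\iint_{\Om_T}f^q\,dz.
\]
In particular, $u$ is a weak solution if $f\in L^p(\Om_T)$.
\end{theorem}

The next theorem gives existence below the natural exponent.

\begin{theorem}\label{thmB}
The number $\be_0$ can be chosen, with the same dependence, so that the following also holds. Assume \eqref{res}, \eqref{struct}, \eqref{mono} and \eqref{hardy}. If $p-\be_0\le q<p$ and $f\in L^q(\Om_T)$, then \eqref{main} has a very weak solution of class $L^q$.
\end{theorem}

\begin{remark}
Let $p=n\ge2$, and let $(\mu_t)$ be a measurable family of $\RR^N$-valued measures whose total variation belongs to $L^{n'}(0,T)$. The Newtonian potential represents $\mu_t$ as the divergence of a field that lies in $L^\gamma(\Om_T)$ for all $\gamma<n'$. By Remark \ref{data}, Theorem \ref{thmB} therefore applies to monotone systems with such sources, moving point sources included. We make no claim of uniqueness in Theorem \ref{thmB}.
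\end{remark}

In the interior result, no lateral boundary condition is imposed.

\begin{theorem}\label{thmC}
Assume \eqref{struct}. There are $\be_1>0$ and $C$, depending only on $n,N,p,\La_0,\La_1$, such that the following hold.
\begin{description}
\item[(i)] Let $\DD$ be any memory operator, and let $u$ be a very weak solution of class $L^{p-\be_1}$ in $(B_{2R})_T$. Then, for $|q-p|\le\be_1$,
\[
\iint_{(B_R)_T}|\nabla u|^q\,dz\le C\iint_{(B_{2R})_T}\Big(\frac{|u|^q}{R^q}+f^q\Big)\,dz.
\]
\item[(ii)] Suppose that \eqref{res} holds with $\ell\in L^m(0,T)$, where $m\ge1$ and $m>p/2$. There is $\be_2\in(0,\be_1]$, depending also on $m$, with the following property. If $f\in L^{p+\be_2}(\Om_T)$, then every very weak solution of class $L^{p-\be_2}$ in $\Om_T$ satisfies $|\nabla u|\in L^{p+\be_2}(U_T)$ for all $U\Subset\Om$.
\end{description}
\end{theorem}

For the Caputo derivative, (ii) applies when $p(1-\alpha)<2$. The threshold $p/2$ cannot be lowered.

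\begin{proposition}\label{examples}
Let $n=N=T=1$, $\Om=(1,2)$, $b=0$ and $\cA(z,\xi)=|\xi|^{p-2}\xi$.
\begin{description}
\item[(i)] Let $p=2$ and $k(t)=\int_t^\infty e^{-\sigma}\sigma^{-1}\,d\sigma$, so that \eqref{res} holds. There is a weak solution in $\Om_T$ with $u_x\notin L^q_{loc}(\Om_T)$ for every $q>2$.
\item[(ii)] Let $p>2$, and let $\DD$ be the Caputo derivative of order $1-2/p$, so that $\ell\in L^m$ for all $m<p/2$. There is a very weak solution in $\Om_T$ with $u_x\in L^a(\Om_T)$ for all $a<p$ and $u_x\notin L^p_{loc}(\Om_T)$.
\end{description}
\end{proposition}

\section{Construction of the truncation via a linear problem}\label{sec4}

\subsection{A singular integral associated with the memory term}

For $\rho>0$, define
\[
\nr w:=(\nabla w,\rho^{-1}w),\qquad\nr^*(H,H_0):=-\dv H+\rho^{-1}H_0,\qquad L:=\nr^*\nr=-\Delta+\rho^{-2}.
\]
These operators, and those below, act separately on each of the $N$ components. The symbol of $\nr$ is the column vector $\mathfrak a(\xi)=(i\xi,\rho^{-1})$. Let $\cT=\nr(\DD+L)^{-1}\nr^*$ be the Fourier multiplier on $\RR^{n+1}$ with symbol
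\[
\frac{\mathfrak a(\xi)\mathfrak a(\xi)^*}{|\mathfrak a(\xi)|^2+\phi(\tau)} .
\]

\begin{lemma}\label{linear}
For every memory operator and every $\rho>0$, the following hold.
\begin{description}
\item[(i)] $2\cT-I$ is a contraction on $L^2(\RR^{n+1})$.
\item[(ii)] For $1<\gamma<\infty$, $\cT$ is bounded on $L^\gamma(\RR^{n+1})$ with a bound that depends only on $n,N,\gamma$.
\item[(iii)] $\cT$ preserves real-valued functions and is causal: if $Y=0$ for $t<t_0$, then $\cT Y=0$ for $t<t_0$.
\end{description}
\end{lemma}

\begin{proof}
The symbol of $2\cT-I$ equals $-1$ on the orthogonal complement of $\mathfrak a$. On the span of $\mathfrak a$ it equals $(|\mathfrak a|^2-\phi)/(|\mathfrak a|^2+\phi)$. Since $\operatorname{Re}\phi\ge0$, this proves (i).

Let $K_\sigma:=\nr e^{-\sigma L}\nr^*$, acting in $x$. For $Y\in C_c^\infty(\RR^{n+1})$ and $0<a\le\infty$, put
\[
\cT_aY(t):=\int_0^aK_\sigma\,\EE\,Y(t-Z_\sigma)\,d\sigma.
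\]
The $L^\gamma(\RR^{n+1})$ norm of the integrand is $O(e^{-\sigma/\rho^2})$, because the derivatives can be placed on $Y$. Hence $\cT_aY\to\cT_\infty Y$ in $L^\gamma$ as $a\to\infty$. Taking Fourier transforms and using \eqref{levy}, we find $\cT_\infty Y=\cT Y$. Since $Z_\sigma\ge0$, this gives (iii) for smooth $Y$. The general case follows by density once (ii) is known.

For (ii), recall the classical estimate \cite[Chapter 4]{Kr}
\[
\|\nabla^2v\|_{L^\gamma}+\rho^{-1}\|\nabla v\|_{L^\gamma}+\rho^{-2}\|v\|_{L^\gamma}\le C(n,\gamma)\|(\partial_t+L)v\|_{L^\gamma}\qquad\text{on }\RR^{n+1}.
\]
After reversing time, it shows that for $H\in L^\gamma(\RR;W^{2,\gamma}(\RR^n))$,
\begin{equation}\label{heat}
\int_\RR\Big\|\int_0^\infty K_\sigma H(\theta+\sigma)\,d\sigma\Big\|_{L^\gamma(\RR^n)}^\gamma d\theta\le C_0\int_\RR\|H(\theta)\|_{L^\gamma(\RR^n)}^\gamma\,d\theta,
\end{equation}
with $C_0=C_0(n,N,\gamma)$. Fix $R>0$. For each $t\in\RR$ and each path of $Z$, we apply \eqref{heat} to $H(\theta)=Y(t-Z_\theta)\one_{(0,2R)}(\theta)$. The increments of $Z$ are independent and stationary, so for $0<\theta<R$,
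\[
\EE\Big[\int_0^\infty K_\sigma H(\theta+\sigma)\,d\sigma\;\Big|\;Z_\theta\Big]=(\cT_{2R-\theta}Y)(t-Z_\theta).
\]
We take expectations in \eqref{heat}, use Jensen's inequality and integrate over $t\in\RR$. The random translations disappear in this last integration, and we obtain
\[
\int_0^R\|\cT_{2R-\theta}Y\|^\gamma_{L^\gamma(\RR^{n+1})}\,d\theta\le2RC_0\|Y\|^\gamma_{L^\gamma(\RR^{n+1})}.
\]
Dividing by $R$ and letting $R\to\infty$ proves (ii).
\end{proof}

For $Y\in L^\gamma(\Sigma)$, extended by zero, we define
\[
\cS Y:=(2\cT Y-Y)|_\Sigma .
\]
Then $\cS$ is a contraction on $L^2(\Sigma)$. It is bounded on $L^\gamma(\Sigma)$, uniformly in $\DD$, $\rho$ and $T$.

By a \emph{causal mollifier} we mean a smooth probability density $\chi$ with compact support in $\RR^n\times(0,\infty)$. Since $\cT$ is causal and translation invariant, $\cS$ commutes with $Y\mapsto(\chi*Y)|_\Sigma$.

\begin{lemma}\label{repr}
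Let $w\in L^s(0,T;W^{1,s}(\RR^n))$ and $J\in L^s(\Sigma)$ vanish for $x$ outside a bounded set. Suppose that their extensions by zero satisfy $\DD w+\nr^*J=0$ in $\RR^n\times(-\infty,T)$. Then
\[
\nr w+J=\cS(\nr w-J)\qquad\text{in }\Sigma.
\]
\end{lemma}

\begin{proof}
Let $Y=\nr w-J$, so that $(\DD+L)w=\nr^*Y$ for $t<T$. For a causal mollifier $\chi$, the function
\[
g:=(\DD+L)(\chi*w)-\nr^*(\chi*Y)
\]
belongs to $C_c^\infty(\RR^{n+1})$ and vanishes for $t<T$. Since $g=\nr^*(0,\rho g)$, taking Fourier transforms gives
\[
\nr(\chi*w)=\cT\big(\chi*Y+(0,\rho g)\big).
\]
By causality, $\nr(\chi*w)=\cT(\chi*Y)$ for $t<T$. Letting $\chi$ concentrate at the origin, we obtain $\nr w=\cT Y$ in $\Sigma$. It remains to note that $\nr w+J=2\nr w-Y$.
\end{proof}

\subsection{Two estimates for the truncation}

In the situation of Lemma \ref{repr}, put $X=\nr w+J$ and $Y=\nr w-J$. Then $|X|^2-|Y|^2=4J:\nr w$. We truncate the pair $(X,Y)$ to a set $E$ by replacing it with $(\cS(Y\one_E),Y\one_E)$. The next lemma bounds the error that this causes in the energy inequality.

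\begin{lemma}\label{trunc}
Let $X,Y,W\in L^s(\Sigma)$ satisfy $X=\cS Y+W$. Let $E\subset\Sigma$ be a set of finite measure on which $X$ and $Y$ are bounded. Then, with $C=C(n,N,p)$,
\begin{equation}\label{tr1}
\iint_E(|X|^2-|Y|^2)\,dz\le C\|X\|_{L^r(E)}\big(\|Y\|_{L^s(\Sigma\setminus E)}+\|W\|_{L^s(\Sigma)}\big).
\end{equation}
If moreover $W=0$, $X+Y\in L^p(\Sigma)$ and $X-Y\in L^{p'}(\Sigma)$, then
\begin{equation}\label{tr2}
\iint_{\Sigma\setminus E}(|X|^2-|Y|^2)\,dz\le C\|Y\|_{L^r(E)}\|X\|_{L^s(\Sigma\setminus E)}.
\end{equation}
\end{lemma}

\begin{proof}
Write $Y_1=Y\one_E$ and $Y_2=Y-Y_1$. Both $Y_1$ and $\cS Y_1$ lie in $L^\gamma(\Sigma)$ for all $1<\gamma<\infty$.
\begin{description}
\item[Proof of \eqref{tr1}:] Since $\cS$ is an $L^2$ contraction,
\begin{align*}
\iint_E|X|^2\,dz&=\iint_EX:\cS Y_1\,dz+\iint_EX:(\cS Y_2+W)\,dz\\
&\le\frac12\iint_E(|X|^2+|Y|^2)\,dz+\|X\|_{L^r(E)}\|\cS Y_2+W\|_{L^s(\Sigma)}.
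\end{align*}
The $L^s$ bound for $\cS$ gives the claim.

\item[Proof of \eqref{tr2}:] Let $X_2:=\cS Y_2=X-\cS Y_1$. Then $X_2+Y_2\in L^p(\Sigma)$ and $X_2-Y_2\in L^{p'}(\Sigma)$. For a causal mollifier $\chi$ we have $\chi*Y_2\in L^2$, because $s<2$, and $\chi*X_2=\cS(\chi*Y_2)$ in $\Sigma$. The contraction property gives
\[
\iint_\Sigma\big(\chi*(X_2+Y_2)\big):\big(\chi*(X_2-Y_2)\big)\,dz\le0.
\]
In the limit, $\iint_\Sigma(|X_2|^2-|Y_2|^2)\,dz\le0$. The integrand is nonnegative on $E$. On $\Sigma\setminus E$ it is at least $|X|^2-|Y|^2-2X:\cS Y_1$. Therefore
\[
\iint_{\Sigma\setminus E}(|X|^2-|Y|^2)\,dz\le2\|X\|_{L^s(\Sigma\setminus E)}\|\cS Y_1\|_{L^r(\Sigma)},
\]
and the $L^r$ bound for $\cS$ finishes the proof.\qedhere
\end{description}
\end{proof}

\section{Level set estimates}\label{sec5}

Given $h\ge0$ and $\la>0$, an \emph{admissible set at level $\la$} means the set $\{h\le\la\}$ or, provided that $h\in L^p$, the set $\{h>\la\}$. Both are understood as subsets of the domain of $h$.

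\subsection{The energy inequality on level sets}

\begin{proposition}\label{level}
Let $u\in L^1(0,T;W^{1,1}(\Om;\RR^N))$ and $G\in L^1(\Om_T)$ satisfy $\DD u=\dv G$. Let $\eta\in C_c^\infty(\Om)$ with $0\le\eta\le1$ and $|\nabla\eta|\le1/\rho$, and set $Q=(\spt\eta)_T$. Suppose that $h\in L^{p-\de}(Q)$ and
\[
|\nabla u|+\rho^{-1}|u|+|G|^{\frac1{p-1}}\le c_*h\qquad\text{in }Q.
\]
Then every admissible set $E\subset Q$ at level $\la$ satisfies
\[
\iint_EG:\nabla(\eta^2u)\,dz\le C(n,N,p,c_*)\iint_Qe_\la(h)\,dz.
\]
\end{proposition}

\begin{proof}
Set
\[
w:=\la^{-1}\eta u,\qquad J:=\la^{1-p}(\eta G,\rho\,G\nabla\eta),\qquad X:=\nr w+J,\qquad Y:=\nr w-J.
\]
Since $\eta\dv G=\dv(\eta G)-G\nabla\eta$, we have $\la^{2-p}\DD w+\nr^*J=0$. Furthermore,
\begin{equation}\label{XY}
|X|^2-|Y|^2=4\la^{-p}\,G:\nabla(\eta^2u),\qquad|X|+|Y|\le C\Big(\frac h\la+\Big(\frac h\la\Big)^{p-1}\Big)\one_Q .
\end{equation}
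Let $E_0=\{z\in Q:h(z)\le\la\}$. From \eqref{elem} we get
\begin{equation}\label{XYnorm}
\big\||X|+|Y|\big\|^r_{L^r(E_0)}+\big\||X|+|Y|\big\|^s_{L^s(\Sigma\setminus E_0)}\le C\la^{-p}\iint_Qe_\la(h)\,dz<\infty.
\end{equation}
In particular $X,Y\in L^s(\Sigma)$. By Lemma \ref{repr}, $X=\cS Y$, where $\cS$ is built from the memory operator $\la^{2-p}\DD$. By Lemma \ref{linear}, the bounds for $\cS$ do not depend on $\la$.

For $E=E_0$, the claim follows from \eqref{tr1}, Young's inequality with exponents $r$ and $s$, \eqref{XY} and \eqref{XYnorm}. If $h\in L^p(Q)$, then $X+Y=2\nr w\in L^p$ and $X-Y=2J\in L^{p'}$. The claim for $E=Q\setminus E_0$ then follows in the same way from \eqref{tr2}.
\end{proof}

We remove the cut-off with a quadratic partition of unity, as in the IMS localization formula for Schr\"odinger operators.

\begin{corollary}\label{global}
Let $u$ and $G$ be as above. Suppose that $h\in L^{p-\de}(\Om_T)$ and $|\nabla u|+|u|/d+|G|^{1/(p-1)}\le c_*h$ in $\Om_T$. Then every admissible set $E\subset\Om_T$ at level $\la$ satisfies
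\[
\iint_EG:\nabla u\,dz\le C(n,N,p,c_*)\iint_{\Om_T}e_\la(h)\,dz.
\]
If $h\in L^p(\Om_T)$, then $\iint_{\Om_T}G:\nabla u\,dz\le0$.
\end{corollary}

\begin{proof}
A Whitney decomposition of $\Om$ gives a locally finite family of nonnegative functions $\eta_i\in C_c^\infty(\Om)$ and numbers $\rho_i>0$ such that
\[
\sum_i\eta_i^2=1,\qquad\sum_i\one_{\spt\eta_i}\le c(n),\qquad|\nabla\eta_i|\le\rho_i^{-1},\qquad d\le c(n)\rho_i\ \text{ on }\spt\eta_i.
\]
We have $\sum_iG:\nabla(\eta_i^2u)=G:\nabla u$ and $\sum_i|G:\nabla(\eta_i^2u)|\le Ch^p$, and $h^p$ is integrable over $E$. We may therefore apply Proposition \ref{level} to each $\eta_i$, with the same $h$, and add the results. For the last assertion, take $E=\{h\le\la\}$ and let $\la\to\infty$, using dominated convergence.
\end{proof}

\subsection{Hardy's inequality on level sets}

\begin{lemma}\label{hardylevel}
Assume \eqref{hardy}. Let $v\in W_0^{1,p-\de}(\Om;\RR^N)$ and $h\in L^{p-\de}(\Om)$ satisfy $\cM|\nabla v|+|v|/d\le h$ in $\Om$. Then every admissible set $E\subset\Om$ at level $\la$ satisfies
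\[
\int_E\Big(\cM|\nabla v|+\frac{|v|}d\Big)^pdx\le C\int_E|\nabla v|^p\,dx+C\int_\Om e_\la(h)\,dx,\qquad C=C(n,N,p,c_H).
\]
\end{lemma}

\begin{proof}
Let $E_0=\{h\le\la\}$ and $E_1=\Om\setminus E_0$. Observe that
\[
\la^p|E_1|\le\la^\de\int_{E_1}h^{p-\de}\,dx\le\int_\Om e_\la(h)\,dx.
\]
\begin{description}
\item[Estimate for $|v|/d$:] We discard a null set from $E_0$ and put $v=0$ outside $\Om$. By \eqref{pointwise} and the bound $|v|\le\la d$ on $E_0$, the function $v$ is $C\la$-Lipschitz on $E_0\cup(\RR^n\setminus\Om)$. Let $v_\la$ be a $C\la$-Lipschitz extension to $\RR^n$. Then $|v_\la|\le C\la d$, so $v_\la\in W_0^{1,p}(\Om)$. Also $\nabla v_\la=\nabla v$ a.e.\ on $E_0$. Applying \eqref{hardy} to $v_\la$ gives
\[
\int_{E_0}\frac{|v|^p}{d^p}\,dx\le C\int_{E_0}|\nabla v|^p\,dx+C\la^p|E_1|.
\]
If $h\in L^p(\Om)$, then $v\in W_0^{1,p}(\Om)$. Applying \eqref{hardy} to $v-v_\la$ gives the same inequality with both integrals taken over $E_1$.

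\item[Estimate for $\cM|\nabla v|$:] We have $\cM|\nabla v|\le g_0+g_1$, where $g_i=\cM(|\nabla v|\one_{E_i})$. By the maximal theorem, $\int g_i^p\,dx\le C\int_{E_i}|\nabla v|^p\,dx$. It remains to estimate $g_0$ on $E_1$ and $g_1$ on $E_0$. Since $g_0\le\la$, we have $\int_{E_1}g_0^p\,dx\le\la^p|E_1|$. On $E_0$ we have $g_1\le\cM|\nabla v|\le\la$, and so
\[
\int_{E_0}g_1^p\,dx\le\la^\de\int_{\RR^n}g_1^{p-\de}\,dx\le C\la^\de\int_{E_1}h^{p-\de}\,dx.\qedhere
\]
\end{description}
\end{proof}

\subsection{Integration over the levels}

Let $|q-p|\le\be$ and $K>0$. We define
\[
\om(\la):=\begin{cases}\la^{q-p}&\text{if }\la\le K,\\ K^{q-p}(K/\la)^\be&\text{if }\la>K\text{ and }q\le p,\\ K^{q-p}&\text{if }\la>K\text{ and }q>p,\end{cases}
\qquad\qquad\Phi(\la):=\la^p\om(\la),\quad\Phi(0):=0.
\]
The weight $\om$ is monotone and satisfies $\la|\om'(\la)|\le\be\om(\la)$. Hence
\begin{equation}\label{slow}
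\om(\la)\le\max\{\la/h,h/\la\}^\be\,\om(h)\qquad\text{for all }\la,h>0.
\end{equation}
The function $\Phi$ is increasing, $\Phi(2\la)\le2^{p+1}\Phi(\la)$, and $\Phi(\la)$ increases to $\la^q$ as $K\to\infty$. The purpose of $K$ is to ensure that
\begin{equation}\label{finite}
\Phi(\la)\le C_K\la^{p-\be}\quad\text{if }q\le p,\qquad\qquad\Phi(\la)\le C_K\la^p\quad\text{if }q>p.
\end{equation}

\begin{lemma}\label{integrate}
Let $\mu$ be a finite measure, and let $h\ge0$ with $\Phi(h)\in L^1(\mu)$. Let $g$ be a function with $|g|$ bounded by a multiple of $h^p$. Put $E_\la=\{h\le\la\}$ if $q\le p$, and $E_\la=\{h>\la\}$ if $q>p$. Suppose that
\[
\int_{E_\la}g\,d\mu\le c_0\int e_\la(h)\,d\mu\qquad\text{for all }\la>0.
\]
Then, with $g\,\om(h):=0$ where $h=0$,
\[
\int g\,\om(h)\,d\mu\le\frac{4c_0\be}\de\int\Phi(h)\,d\mu.
\]
\end{lemma}

\begin{proof}
In both cases, $\int_0^\infty|\om'(\la)|\one_{E_\la}\,d\la=\om(h)$ where $h>0$. We multiply the hypothesis by $|\om'(\la)|$ and integrate in $\la$. Fubini's theorem applies because $|g|\om(h)$ is integrable. On the right-hand side, \eqref{slow} and $\be\le\de/2$ give
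\[
\int_0^\infty|\om'(\la)|e_\la(h)\,d\la\le\be\,\Phi(h)\int_0^\infty\min\Big\{\frac h\la,\frac\la h\Big\}^{\de-\be}\frac{d\la}\la\le\frac{4\be}\de\,\Phi(h).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{sec6}

In this section, $C$ depends only on $n,N,p,\La_0,\La_1,c_H$. The functions $\om$ and $\Phi$ are formed with $\be=\be_0$.

\begin{description}
\item[Step 1: Hardy's inequality with exponent $p-\be_0$.] Let $v\in C_c^\infty(\Om;\RR^N)$ and $h=\cM|\nabla v|+|v|/d$. For the exponent $q=p-\be_0$ we have $\om(\la)=\la^{-\be_0}$. Lemmas \ref{hardylevel} and \ref{integrate}, with $g=h^p-C|\nabla v|^p$, give
\[
\int_\Om h^{p-\be_0}\,dx\le C\int_\Om|\nabla v|^ph^{-\be_0}\,dx+C\be_0\int_\Om h^{p-\be_0}\,dx.
\]
For small $\be_0$ we absorb the last term. Since $h\ge|\nabla v|$, it follows that $\|v/d\|_{L^{p-\be_0}}\le C\|\nabla v\|_{L^{p-\be_0}}$. By density, this holds on $W_0^{1,p-\be_0}(\Om;\RR^N)$.

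\item[Step 2: The level set inequality.] Now let $u$ be as in the theorem, and set
\[
G:=\cA(\cdot,\nabla u),\qquad h:=\cM|\nabla u|+\frac{|u|}d+f\qquad\text{in }\Om_T.
\]
By Step 1, $h\in L^{p-\be_0}(\Om_T)$. By \eqref{struct}, Corollary \ref{global} applies, and $G:\nabla u\ge\La_0|\nabla u|^p-f^p$. We combine this with Lemma \ref{hardylevel} on almost every time slice. For every admissible set $E$ at level $\la$, we obtain
\begin{equation}\label{key}
\iint_Eh^p\,dz\le C\iint_Ef^p\,dz+C\iint_{\Om_T}e_\la(h)\,dz.
\end{equation}

\item[Step 3: The case $q\le p$.] By \eqref{finite}, $\Phi(h)$ is integrable. Lemma \ref{integrate} and \eqref{key} yield
\begin{equation}\label{key2}
\iint_{\Om_T}\Phi(h)\,dz\le C\iint_{\Om_T}f^p\om(h)\,dz+C\be_0\iint_{\Om_T}\Phi(h)\,dz.
\end{equation}
Let $\theta\in(0,1)$. Considering the cases $f\le\theta h$ and $\theta h<f\le h$, and using \eqref{slow} in the second, we find
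\[
f^p\om(h)\le\theta^p\Phi(h)+\theta^{-1}\Phi(f)\le\theta^p\Phi(h)+\theta^{-1}f^q.
\]
We fix $\theta$ and $\be_0$ so that $C(\theta^p+\be_0)\le\frac12$. Then $\iint_{\Om_T}\Phi(h)\,dz\le C\iint_{\Om_T}f^q\,dz$. Letting $K\to\infty$ gives
\begin{equation}\label{final}
\iint_{\Om_T}h^q\,dz\le C\iint_{\Om_T}f^q\,dz.
\end{equation}

\item[Step 4: The case $q>p$.] Here $f\in L^p(\Om_T)$, so Step 3 with the exponent $p$ shows that $h\in L^p(\Om_T)$. Thus the sets $\{h>\la\}$ are admissible in \eqref{key}, and $\Phi(h)$ is integrable by \eqref{finite}. Lemma \ref{integrate} again gives \eqref{key2}, and \eqref{final} follows as in Step 3.
\end{description}
Since $|\nabla u|+|u|/d\le h$, the theorem is proved. The argument works for every smaller positive value of $\be_0$ as well.\qed

\section{Proof of Theorem \ref{thmB}}\label{sec7}

\subsection{Solvability in the energy class}

Suppose first that $f\in L^p(\Om_T)$. Let $V=L^p(0,T;W_0^{1,p}(\Om;\RR^N))$. Every element of $V^*$ has the form $\varphi\mapsto-\iint G:\nabla\varphi\,dz$ with $G\in L^{p'}(\Om_T)$. We say that $u\in V$ lies in the domain of $\cB$ if $\DD u=\dv G$ for such a $G$, and we let $\cB u\in V^*$ be the corresponding functional.

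The linear operator $\cB$ is closed. Its domain contains the restrictions to $\Om_T$ of all functions in $C_c^\infty(\Om\times(0,\infty))$, so it is dense. By \eqref{hardy} and the last assertion of Corollary \ref{global}, we have $\langle\cB u,u\rangle\ge0$.

Let $v$ lie in the domain of $\cB^*$. Then
\[
\iint_{\Om_T}v\cdot(b\,\partial_t\varphi+k*\partial_t\varphi)\,dz=\langle\cB^*v,\varphi\rangle\qquad\text{for all }\varphi\in C_c^\infty(\Om\times(0,\infty)).
\]
After the substitution $t\mapsto T-t$, this becomes an identity of the form \eqref{weak}. It says that $\tilde v(t)=v(T-t)$ lies in the domain of $\cB$ and that $\cB\tilde v$ is the time reversal of $\cB^*v$. Hence $\langle\cB^*v,v\rangle\ge0$.

We use two classical results for reflexive spaces; see \cite[Chapter 32]{Ze}. By a theorem of Brezis, a closed, densely defined, linear monotone operator with monotone adjoint is maximal monotone. By a theorem of Browder, its sum with a bounded, hemicontinuous, monotone and coercive operator $V\to V^*$ is onto. By \eqref{struct} and \eqref{mono}, the operator $u\mapsto-\dv\cA(\cdot,\nabla u)$ has these four properties. Thus \eqref{main} has a weak solution.

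\subsection{Approximation}

Now let $f\in L^q(\Om_T)$ with $p-\be_0\le q<p$. For $j\in\mathbb N$, define
\[
\cA_j(z,\xi):=\begin{cases}\cA(z,\xi)&\text{if }f(z)\le j,\\ \La_0|\xi|^{p-2}\xi&\text{otherwise.}\end{cases}
\]
Then $\cA_j$ is monotone and satisfies \eqref{struct} with $f\one_{\{f\le j\}}$ in place of $f$. Let $u_j$ be a corresponding weak solution, and let $G_j=\cA_j(\cdot,\nabla u_j)$. By Theorem \ref{thmA}, along a subsequence,
\[
u_j\rightharpoonup u\ \text{ in }L^q(0,T;W_0^{1,q}(\Om)),\qquad G_j\rightharpoonup G\ \text{ in }L^{\frac q{p-1}}(\Om_T),
\]
and $\DD u=\dv G$. We must show that $G=\cA(\cdot,\nabla u)$. Put $v_j=u_j-u$ and $H_j=G_j-G$. Both $\nabla v_j$ and $H_j$ converge weakly to zero in $L^s(\Om_T)$.

We first record a consequence of \eqref{res}:
\begin{equation}\label{volterra}
\DD v=\dv H\qquad\Longrightarrow\qquad v(\cdot,t)=\dv(\ell*H)(\cdot,t)\ \text{ in }\Om\text{ for a.e.\ }t.
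\end{equation}
Indeed, for $\psi\in C_c^\infty(\Om;\RR^N)$, let $y=\int v\cdot\psi\,dx$ and $g=-\int H:\nabla\psi\,dx$. By \eqref{weak}, $by+k*y=1*g$. Convolving with $\ell$ gives $1*y=1*\ell*g$, that is, $y=\ell*g$.

Next we claim that
\begin{equation}\label{strong}
v_j\to0\quad\text{in }L^s(U_T)\qquad\text{for every }U\Subset\Om.
\end{equation}
Let $v_j^\varrho$ be a spatial mollification of $v_j$ at a small scale $\varrho$. Then $\|v_j-v_j^\varrho\|_{L^s(U_T)}\le C\varrho$, uniformly in $j$. By \eqref{volterra}, $v_j^\varrho(x,\cdot)=\ell*\dv H_j^\varrho(x,\cdot)$. For fixed $\varrho$, the functions $\dv H_j^\varrho(x,\cdot)$ tend weakly to zero in $L^s(0,T)$, and they are bounded there uniformly in $x\in U$. Convolution with $\ell\in L^1(0,T)$ is compact on $L^s(0,T)$. By dominated convergence in $x$, $v_j^\varrho\to0$ in $L^s(U_T)$, and \eqref{strong} follows.

\subsection{A localized level set inequality}

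For $\xi,\zeta\in\RR^{N\times n}$, let $h(\xi,\zeta):=|\xi|+|\zeta|^{1/(p-1)}$. The sequence $h_j:=h(\nabla v_j,H_j)$ is bounded in $L^q(\Om_T)$. Fix $\la>0$ and $\eta\in C_c^\infty(\Om_T)$ with $0\le\eta\le1$. We claim that, with $C=C(n,N,p)$,
\begin{equation}\label{loc}
\limsup_{j\to\infty}\Big(\iint_{\{h_j\le\la\}}\eta^2H_j:\nabla v_j\,dz-C\iint_{\spt\eta}e_\la(h_j)\,dz\Big)\le0.
\end{equation}

By \eqref{marchaud} and mollification, $\DD(\eta v_j)=\eta\,\DD v_j+\cC v_j$ in the sense of distributions, where
\[
\cC v(t):=b\,\partial_t\eta(t)\,v(t)+\int\big(\eta(t)-\eta(t-\sigma)\big)v(t-\sigma)\,d\nu(\sigma).
\]
Choose $U\Subset\Om$ with $\spt\eta\subset U_T$. By \eqref{strong},
\[
\|\cC v_j\|_{L^s(\Sigma)}\le\|\partial_t\eta\|_{L^\infty}(b+\|k\|_{L^1})\|v_j\|_{L^s(U_T)}\to0.
\]
For any $\rho>0$, the functions
\[
w_j:=\la^{-1}\eta v_j,\qquad J_j:=\la^{1-p}\big(\eta H_j,\ \rho(H_j\nabla\eta-\cC v_j)\big)
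\]
satisfy $\la^{2-p}\DD w_j+\nr^*J_j=0$. Define
\[
X_j:=\big(\eta(\la^{-1}\nabla v_j+\la^{1-p}H_j),0\big),\qquad Y_j:=\big(\eta(\la^{-1}\nabla v_j-\la^{1-p}H_j),0\big).
\]
These differ from $\nr w_j+J_j$ and $\nr w_j-J_j$ by terms that tend to zero in $L^s(\Sigma)$, and by $\pm(0,\rho\la^{1-p}H_j\nabla\eta)$. The $L^s$ bound for $\cS$ is independent of $\rho$, so Lemma \ref{repr} gives
\[
X_j=\cS Y_j+W_j,\qquad\limsup_{j\to\infty}\|W_j\|_{L^s(\Sigma)}\le c\rho,
\]
with $c$ independent of $\rho$.

We apply \eqref{tr1} with $E=\spt\eta\cap\{h_j\le\la\}$, on which $|X_j|\le2$. We then use Young's inequality and \eqref{elem} as in the proof of Proposition \ref{level}. This bounds the left-hand side of \eqref{loc} by $c'\rho$, with $c'$ independent of $\rho$. That left-hand side does not depend on $\rho$, so \eqref{loc} follows.

\subsection{Identification of the limit}

By the fundamental theorem on Young measures \cite{Ba}, after passing to a subsequence, there are probability measures $\mu_z$ on $(\RR^{N\times n})^2$ with the following property. If $\Psi$ is a Carath\'eodory function and $\Psi(\cdot,\nabla v_j,H_j)$ is equi-integrable, then this sequence converges weakly in $L^1(\Om_T)$ to $z\mapsto\int\Psi(z,\xi,\zeta)\,d\mu_z$. For a.e.\ $z$ we deduce
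\begin{gather}
\int\xi\,d\mu_z=\int\zeta\,d\mu_z=0,\qquad\int h^q\,d\mu_z<\infty,\label{moments}\\
\zeta=\cA(z,\xi+\nabla u(z))-G(z)\qquad\text{for }\mu_z\text{-a.e.\ }(\xi,\zeta).\label{support}
\end{gather}
For \eqref{support}, take $\Psi=\min\{1,|\zeta+G(z)-\cA(z,\xi+\nabla u(z))|\}$. Along the sequence, this function vanishes outside $\{f>j\}$.

We now pass to the limit in \eqref{loc}. The sequence $e_\la(h_j)$ is equi-integrable, because $p-\de<q$. The bounded function $(\zeta:\xi)\one_{\{h\le\la\}}$ is continuous off $\{h=\la\}$, and this set is null for $d\mu_z\,dz$ for all but countably many $\la$. For such $\la$, we let $j\to\infty$ and then let $\eta$ increase to the indicator function of an open cube. Lebesgue's differentiation theorem gives, for a.e.\ $z$,
\begin{equation}\label{young}
\int_{\{h\le\la\}}\zeta:\xi\,d\mu_z\le C\int e_\la(h)\,d\mu_z.
\end{equation}
Both sides are right continuous in $\la$. Using a countable dense set of levels, we see that for a.e.\ $z$, \eqref{young} holds for all $\la>0$. Fix such a point $z$.

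By \eqref{support} and \eqref{struct}, we have $\zeta:\xi\ge c_1h^p-c_z$ for $\mu_z$-a.e.\ $(\xi,\zeta)$, where $c_1=c_1(p,\La_0,\La_1)>0$ and $c_z<\infty$. We apply Lemma \ref{integrate} to $\mu_z$, with $\be=\be_0$ and with $p$ in place of $q$. Then $\om\le1$, and $\Phi(h)$ is integrable by \eqref{finite} and \eqref{moments}. We obtain
\[
c_1\int\Phi(h)\,d\mu_z\le c_z+C\be_0\int\Phi(h)\,d\mu_z.
\]
We require $C\be_0\le c_1/2$, a condition that does not involve $z$. Letting $K\to\infty$, we conclude that $h\in L^p(\mu_z)$. We may therefore let $\la\to\infty$ in \eqref{young}, which gives $\int\zeta:\xi\,d\mu_z\le0$.

Finally, for every $\xi_0\in\RR^{N\times n}$, \eqref{mono}, \eqref{support} and \eqref{moments} yield
\[
0\le\int\big(\zeta+G(z)-\cA(z,\xi_0)\big):\big(\xi+\nabla u(z)-\xi_0\big)\,d\mu_z\le\big(G(z)-\cA(z,\xi_0)\big):\big(\nabla u(z)-\xi_0\big).
\]
Following Minty, we take $\xi_0=\nabla u(z)-\varepsilon\xi_1$ with $\xi_1$ arbitrary, divide by $\varepsilon$ and let $\varepsilon\downarrow0$. This gives $G(z)=\cA(z,\nabla u(z))$.\qed

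\section{Proof of Theorem \ref{thmC}}\label{sec8}

\subsection{The Caccioppoli inequality}

We may assume that $u,f\in L^q((B_{2R})_T)$. If $q>p$, we assume for the moment that also $|\nabla u|\in L^p((B_{2R})_T)$. We form $\om$ and $\Phi$ with $\be=\be_1$.

Let $B=B_\rho(y)$ with $2B\subset B_{2R}$. Take $\eta\in C_c^\infty(2B)$ with $\one_B\le\eta\le1$ and $|\nabla\eta|\le2/\rho$. Put $g=|u|/\rho+f$, $h=|\nabla u|+g$ and $G=\cA(\cdot,\nabla u)$. By \eqref{struct},
\[
\eta^2h^p\le C\,G:\nabla(\eta^2u)+Cgh^{p-1}.
\]
By \eqref{finite}, $\Phi(h)$ is integrable. Proposition \ref{level}, applied with $\rho/2$, and Lemma \ref{integrate} therefore give
\[
\iint_{B_T}\Phi(h)\,dz\le C\iint_{(2B)_T}\Big(\be_1+\frac gh\Big)\Phi(h)\,dz.
\]
For $\theta\in(0,1)$, we have $\frac gh\Phi(h)\le\theta\Phi(h)+(g/\theta)^q$ and $\Phi(h)\le2^{p+1}(\Phi(|\nabla u|)+g^q)$. Hence
\begin{equation}\label{ball}
\iint_{B_T}\Phi(|\nabla u|)\,dz\le C(\be_1+\theta)\iint_{(2B)_T}\Phi(|\nabla u|)\,dz+C_\theta\iint_{(2B)_T}\Big(\frac{|u|}\rho+f\Big)^qdz.
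\end{equation}

We remove the first term on the right by the absorption argument of \cite{Si}. Let
\[
\Theta:=\sup\Big\{\rho^q\iint_{(B_\rho(y))_T}\Phi(|\nabla u|)\,dz:\ B_{2\rho}(y)\subset B_{2R}\Big\}<\infty.
\]
Each ball $B_\rho(y)$ in this supremum is covered by $c(n)$ balls $B_{\rho/4}(y_i)$ with $y_i\in B_\rho(y)$. Since $B_\rho(y_i)\subset B_{2R}$, the balls $B_{\rho/2}(y_i)$ also occur in the supremum. Applying \eqref{ball} to each $B_{\rho/4}(y_i)$, we get
\[
\Theta\le C(\be_1+\theta)\Theta+C_\theta\iint_{(B_{2R})_T}(|u|+Rf)^q\,dz.
\]
We choose $\be_1$ and $\theta$ small, absorb the first term and let $K\to\infty$. This proves the inequality in (i).

It remains to remove the extra assumption when $q>p$. The case $q=p$, applied on small balls, shows that $|\nabla u|\in L^p((B_{2R'})_T)$ for all $R'<R$. We apply the result with $R'$ in place of $R$ and let $R'\uparrow R$.

\subsection{Interior higher integrability}

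Write $a=p-\be_2$, $q=p+\be_2$ and $\vartheta=\frac1{2n+3}$. By (i), it suffices to prove that $u\in L^q(U_T)$ for all $U\Subset\Om$. Since $m>p/2$, we can fix $\gamma\in(p,\infty)$ with $\frac1\gamma>\frac1m-\frac1p$. For small $\be_2$, we then have
\begin{equation}\label{exps}
\frac1\gamma\ge\frac1m+\frac{p-1}a-1,\qquad\frac{1-\vartheta}a+\frac\vartheta\gamma\le\frac1q,\qquad q\le\gamma,\qquad\frac na-\frac nq\le\frac12.
\end{equation}
By \eqref{volterra}, $u=\dv H$ with $H=\ell*\cA(\cdot,\nabla u)$. Set
\[
y_1(t):=\|\nabla u(\cdot,t)\|_{L^a(\Om)},\qquad y_2(t):=\|H(\cdot,t)\|_{L^1(\Om)}.
\]
Then $y_1\in L^a(0,T)$. Young's convolution inequality and the first condition in \eqref{exps} give $y_2\in L^\gamma(0,T)$.

Let $u^\varrho$ be the spatial mollification at a scale $\varrho\le\varrho_0:=\frac12\min\{1,\operatorname{dist}(U,\partial\Om)\}$. For $x\in U$,
\[
|u-u^\varrho|(x,t)\le C\int_{B_\varrho(x)}\frac{|\nabla u(x',t)|}{|x-x'|^{n-1}}\,dx',\qquad|u^\varrho(x,t)|\le C\varrho^{-n-1}y_2(t).
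\]
By Young's convolution inequality and the last condition in \eqref{exps},
\[
\|u(\cdot,t)\|_{L^q(U)}\le C\big(\varrho^{1/2}y_1(t)+\varrho^{-n-1}y_2(t)\big),
\]
where $C$ may now depend on $U$ and $\Om$. Optimizing over $\varrho\le\varrho_0$ gives
\[
\|u(\cdot,t)\|_{L^q(U)}\le C\big(y_1(t)^{1-\vartheta}y_2(t)^\vartheta+y_2(t)\big).
\]
By H\"older's inequality and the two middle conditions in \eqref{exps}, the right-hand side belongs to $L^q(0,T)$. This proves (ii).\qed

\section{Proof of Proposition \ref{examples}}\label{sec9}

In each case we construct a solution $v$ that is singular at $t=0$. We then take $u(x,t)=v(x,t-\frac12)$ for $t>\frac12$ and $u=0$ otherwise. This is again a solution, because the equation is invariant under translations in time.

\begin{description}
\item[Proof of (i):] The kernel is completely monotone and unbounded, so \eqref{res} holds. Regarded on $(0,\infty)$, it has the Laplace transform $\varsigma^{-1}\log(1+\varsigma)$. Let $P(x,\sigma)=(4\pi\sigma)^{-1/2}e^{-x^2/(4\sigma)}$ and
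\[
v(x,t):=\int_0^\infty P(x,\sigma)\,\frac{e^{-t}\,t^{\sigma-1/2}}{\Gamma(\sigma+1/2)}\,d\sigma.
\]
We have $\|t^{\sigma-1/2}\|_{L^2(0,1)}=(2\sigma)^{-1/2}$. For $x\in[1,2]$, the functions $P$, $P_x$ and $P_{xx}$ are bounded and vanish to infinite order at $\sigma=0$. By Minkowski's inequality, $v,v_x,v_{xx}\in L^2(\Om_T)$.

The Laplace transform of $v$ in time is $\hat v=\int_0^\infty P(x,\sigma)(1+\varsigma)^{-\sigma-1/2}\,d\sigma$. Since $P_{xx}=P_\sigma$, integration by parts gives $\hat v_{xx}=\log(1+\varsigma)\,\hat v$. Thus $k*v=1*v_{xx}$, and $v$ is a weak solution.

Since $P_x<0$, we may restrict the integral for $v_x$ to $\sigma\in(\varepsilon/2,\varepsilon)$. This gives $|v_x|\ge c_\varepsilon t^{\varepsilon-1/2}$ in $\Om_T$ for every $\varepsilon>0$. Hence $|v_x|^q$ is not integrable near any point of $\Om\times\{0\}$ when $q>2$.

\item[Proof of (ii):] Let $\alpha=1-\frac2p$, $\kappa=\frac p{p-2}$ and $v(x,t)=c\,t^{-1/p}x^\kappa$. We have
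\[
k*t^{-1/p}=\frac{\Gamma(1/p')}{\Gamma(1+1/p)}\,t^{1/p},
\]
which vanishes at $t=0$. Since $(\kappa-1)(p-1)=\kappa+1$, we find
\[
\DD v=c\,\frac{\Gamma(1/p')}{\Gamma(1/p)}\,t^{-1/p'}x^\kappa,\qquad\big(|v_x|^{p-2}v_x\big)_x=(c\kappa)^{p-1}(\kappa+1)\,t^{-1/p'}x^\kappa.
\]
The two expressions agree for a suitable $c>0$. Finally, $v_x$ is comparable to $t^{-1/p}$ in $\Om_T$, which gives the stated integrability.\qed
\end{description}

\end{document}
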